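\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathrm{N}}
\newcommand{\kq}{\mathfrak q}\newcommand{\kp}{\mathfrak p}
\newcommand{\kn}{\mathfrak n}\newcommand{\km}{\mathfrak m}
\newcommand{\cL}{\mathcal L}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}\newcommand{\Li}{\operatorname{Li}}

\begin{document}
\title{Prime ideals in small regions of an arbitrary number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the prime ideals of a number field whose norm and Hecke angles lie in a small box. If the box is expected to contain at least $x^{11/20+\epsilon}$ ideals of norm about $x$, then the count is within $2\%$ of its predicted value. For general fields the previous exponent was $7/12$. The problem is governed by Hecke characters of infinite order, and the result is unconditional.
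\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $K$ of degree $n$ and a nonzero integral ideal $\kq$. Write $K_\infty=\prod_{v\mid\infty}K_v$ and $n_v=[K_v:\mathbb R]$, and let $I(\kq)$ be the group of fractional ideals prime to $\kq$. Put
\[
G=\big(I(\kq)\times K_\infty^\times\big)\big/\big\{((\alpha),\alpha^{-1}):\alpha\in K^\times,\ \alpha\equiv1 \bmod \kq\big\},
\]
with no sign condition on $\alpha$. This is an abelian Lie group of dimension $n$, whose components are the narrow ray classes modulo $\kq$. Each ideal prime to $\kq$ defines a point of $G$. The norm $\N(\mathfrak a,y)=\N\mathfrak a\prod_v|y_v|^{n_v}$ is a homomorphism on $G$ with compact kernel, and we normalize Haar measure so that its image under $\N$ is $dy/y$. The characters of $G$ are the unitary Hecke characters modulo $\kq$.

The characters of finite order control how primes are shared among the components. Zaman \cite{Zaman} proved explicit zero-free regions, zero repulsion and density estimates for their $L$-functions. That subject changed in 2026. These $L$-functions were shown to have no zeros in $\Re s>7/8$ \cite{OpenAI,Liu}, and proofs of the Riemann hypothesis have been announced for Dirichlet $L$-functions \cite{Alpoge} and Dedekind zeta functions \cite{ERH}.

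The position of a prime \emph{inside} a component, apart from its norm, is detected by other Hecke characters, of infinite order. We know of no proof of the Riemann hypothesis for these. This paper concerns that remaining problem, and uses none of the results just cited.

Fix $0<\delta_0\le1$ such that $z\mapsto e^z$ maps $\{z\in K_\infty:|z_v|\le2\delta_0\}$ injectively into $G$. For $g\in G$ and $0<\delta_v\le\delta_0$, define
\[
\cB=\{ge^z:|z_v|\le\delta_v\text{ for all }v\mid\infty\},\qquad x=\N g,\qquad \Delta=\prod_v\delta_v^{n_v}.
\]
Let $\pi(\cB)$ be the number of prime ideals in $\cB$. Its predicted value is
\[
\Li(\cB)=\int_\cB\frac{\N h}{\log\N h}\,dh\asymp\frac{x\Delta}{\log x}.
\]

\begin{thm}\label{main}
Let $\epsilon>0$. If $\Delta\ge x^{-9/20+\epsilon}$ and $x$ is sufficiently large in terms of $K$, $\kq$ and $\epsilon$, then
\[
0.98\,\Li(\cB)\le\pi(\cB)\le1.02\,\Li(\cB).
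\]
\end{thm}

Only the volume of the box is restricted, so its sides may be very unequal. This allows the following corollary to hold even near the zero set of the norm form. Write $|z|=\max_v|z_v|$.

\begin{cor}\label{balls}
Let $\theta>11/20$. For every $z\in K_\infty$ with $|z|$ sufficiently large, there is an algebraic integer $\varpi\in K$ such that $|\N_{K/\mathbb Q}\varpi|$ is prime and $|\varpi-z|\le|z|^\theta$.
\end{cor}

The closest earlier result for general $K$ is due to Coleman \cite{C92}, following work of Duke \cite{Duke}. He obtained an asymptotic formula for boxes with equal sides and $\Delta\ge x^{-5/12+\epsilon}$, which corresponds to $\theta>7/12$. For $K=\mathbb Q$ the exponent $11/20$ is due to Heath-Brown and Iwaniec \cite{HBI}, and nearly sharp constants at that exponent to Baker, Harman and Pintz \cite{BHP}. For imaginary quadratic fields, sieve methods were applied by Coleman \cite{C93} and then by Harman, Kumchev and Lewis \cite{HKL}, who reached $\theta=0.53$.

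\begin{rem*}
The Riemann hypothesis for all Hecke characters would give every $\theta>1/2$, and we fall short of that. We also do not improve the exponent of \cite{HKL}. To our knowledge, Corollary~\ref{balls} is new for real quadratic fields and for all fields of degree at least three.
\end{rem*}

The analytic tools are classical. We use the Hal\'asz--Montgomery inequality, Huxley's subdivision \cite{Huxley}, a fourth moment, and a combination of Linnik's identity with that of Heath-Brown \cite{HB82}. The idea of isolating products of six nearly equal factors and bounding them by a sieve is from \cite{HB88}; see also \cite{MT} for the role of the exponent $11/20$. Our main simplification is Lemma~\ref{orderings}, which replaces the usual case analysis. It shows that a product of Dirichlet polynomials can defeat the large value estimates only if \emph{every} ordering of its factors has an initial segment carrying exactly half of the total cancellation. This forces six or eight factors of nearly equal length.

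Section~2 collects facts about Hecke $L$-functions and a sieve bound. Section~3 labels the factors that occur, and Section~4 bounds their large values. Section~5 identifies the products that cannot be handled this way. Section~6 decomposes the primes, and Section~7 proves Theorem~\ref{main} and Corollary~\ref{balls}.

\section{Preliminaries}

We may assume $\epsilon<1/10$. Implied constants may depend on $K,\kq,\epsilon$ and other fixed quantities. Put $\cL=\log x$, and write $A\prec B$ if $A\ll_\eta x^\eta B$ for every $\eta>0$. Unless stated otherwise, ideals are integral and prime to $\kq$. For a finitely supported function $a$ on ideals, set
\[
\widehat a(\psi)=\sum_\kn a(\kn)\psi(\kn),\qquad \|a\|^2=\sum_\kn|a(\kn)|^2.
\]

A \emph{weight} is a function $w$ supported in a fixed compact subinterval of $(0,\infty)$ with $|w^{(j)}|\le C^{j+1}(j!)^2$ for a fixed $C$ and all $j\ge0$. Repeated integration by parts shows that its Mellin transform satisfies
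\begin{equation}\label{decay}
\widetilde w(\sigma+iu)\ll\exp(-c|u|^{1/2})
\end{equation}
for bounded $\sigma$. Thus Mellin integrals may be truncated at $|u|=\cL^3$, with an error smaller than any power of $x$.

\subsection{Hecke $L$-functions}
For a character $\psi$ of $G$, define $\xi=\xi(\psi)\in K_\infty$ and $C(\psi)$ by
\[
\psi(e^z)=\exp\Big(i\sum_v\Re(\xi_vz_v)\Big),\qquad C(\psi)=\prod_v(1+|\xi_v|)^{n_v}.
\]
The dual group is a disjoint union of lines $\{\psi\N^{it}:t\in\mathbb R\}$, and the dual measure $d\psi$ is $dt/2\pi$ on each line. The map $\xi$ has finite kernel and sends these lines to parallel lines indexed by a lattice.

Call a set of characters \emph{well spaced} if no two distinct members differ by $\N^{it}$ with $|t|<1$. The characters with $\xi$ in a given unit ball have measure $O(1)$, and include $O(1)$ members of any well spaced set.

\subsubsection*{Functional equation}
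The function $L(s,\psi)=\sum\psi(\kn)\N\kn^{-s}$ is entire unless $\psi=\N^{it}$. In that case it has a simple pole at $1+it$, whose residue $\kappa$ is independent of $t$. Let $\psi^*$ be the primitive character inducing $\psi$. Hecke's functional equation and Stirling's formula give
\begin{equation}\label{FE}
L(s,\psi)=\gamma(s,\psi)L(1-s,\overline{\psi^*}),\qquad
\gamma(\sigma+iu,\psi)\ll\big(C(\psi)(1+|u|)^n\big)^{1/2-\sigma}
\end{equation}
for bounded $\sigma\le1/2$, and $\gamma$ is holomorphic there. The Euler factors at $\kq$ have been absorbed into $\gamma$.

\begin{lem}\label{smooth}
Let $w$ be a weight, let $1\le N\le x^{O(1)}$, and suppose $C(\psi)\ll Q\le x$. Put $\Theta(\psi)=\sum w(\N\kn/N)\psi(\kn)$. Let $p(\psi)=\kappa\widetilde w(1+it)N^{1+it}$ if $\psi=\N^{it}$, and $p(\psi)=0$ otherwise. Then
\begin{equation}\label{PV}
\Theta(\psi)-p(\psi)\prec Q^{1/2}.
\end{equation}
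Moreover, for fixed $\eta>0$ and $N'=x^\eta Q/N$,
\begin{equation}\label{reflect}
\Theta(\psi)-p(\psi)\ll N^{1/2}\int_{-\infty}^\infty\Big|\sum_{\N\km\le N'}\frac{\overline{\psi^*}(\km)}{\N\km^{1/2-iu}}\Big|\frac{du}{1+u^2}+x^{-10},
\end{equation}
where $\km$ runs over ideals prime to the conductor of $\psi$.
\end{lem}

\begin{proof}
By Mellin inversion,
\[
\Theta(\psi)-p(\psi)=\frac1{2\pi i}\int_{(-\eta)}\widetilde w(s)N^sL(s,\psi)\,ds,
\]
and \eqref{PV} follows from \eqref{FE}. Now expand $L(1-s,\overline{\psi^*})$. For the terms with $\N\km>N'$, move the contour to $\Re s=-A$. They contribute $O(Q^{1/2}x^{-\eta A})$, which is $O(x^{-10})$ for large $A$. For the other terms, move it to $\Re s=1/2$.
\end{proof}

\subsubsection*{Zero-free region}
We use Coleman's theorem \cite{C90} in the following form. There is $c_0=c_0(K,\kq)>0$ such that, for every character $\psi$ of $G$,
\begin{equation}\label{VK}
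L(\sigma+iu,\psi)\ne0\quad\text{for}\quad\sigma\ge1-\frac{c_0}{(\log Q)^{2/3}(\log\log Q)^{1/3}},\qquad Q=C(\psi)+|u|+20.
\end{equation}
Since $K$ and $\kq$ are fixed, a possible exceptional real zero is removed by decreasing $c_0$.

\begin{lem}\label{saving}
Fix $c>0$, and let $x^c\le N\ll x$. Suppose that $C(\psi)\ll x$ and that $\psi$ is not of the form $\N^{it}$ with $|t|<\cL^4/2$. If $b=1$ or $b=\mu$, then for any weight $w$,
\[
\sum_\kn b(\kn)w(\N\kn/N)\psi(\kn)\ll N\exp(-\tfrac c2\cL^{1/4}).
\]
\end{lem}

\begin{proof}
Put $r=\cL^{-7/10}$ and $r'=\cL^{-3/4}$, and let $|u|\le\cL^3$. By \eqref{VK}, $L(s,\psi)$ has no zero or pole within $3r$ of $1+r+iu$. It is $O(x^{O(1)})$ there by convexity. The Borel--Carath\'eodory inequality gives $\log L\ll\cL$ on the concentric disc of radius $2r$. The Euler product gives $\log L\ll\log\cL$ on the disc of radius $r-r'$. By the three circles theorem,
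\[
\log L\ll\cL^{O(r'/r)}\log\cL\ll\log\cL
\]
on the disc of radius $r+r'$. Hence $L^{\pm1}\ll\cL^{O(1)}$ for $\sigma\ge1-r'$ and $|u|\le\cL^3$. Apply Mellin inversion, truncate by \eqref{decay}, and move the contour to $\sigma=1-r'$.
\end{proof}

\subsection{A sieve majorant}
Write $*$ for Dirichlet convolution of functions on ideals, and $\tau_m$ for the $m$-fold divisor function.

\begin{lem}\label{sieve}
There is a function $\lambda^+$ supported on norms at most $x^{1/10}$, with $|\lambda^+|\le\tau_3$, such that $\nu=\lambda^+*1$ has the following properties. It is nonnegative, and it equals $1$ on ideals with no prime factor of norm at most $x^{1/20}$. For fixed $B>0$, $y\ge x^{1/5}$ and $h=y\cL^{-B}$,
\[
\sum_{y<\N\km\le y+h}\nu(\km)\le(20+o(1))\frac h\cL.
\]
\end{lem}

\begin{proof}
Take $\nu(\km)=(\sum_{\mathfrak d\mid\km}\lambda_{\mathfrak d})^2$ with Selberg's optimal weights supported on $\N\mathfrak d\le x^{1/20}$. These satisfy $|\lambda_{\mathfrak d}|\le1$; see \cite[Chapter~6]{IK}. The number of ideals of norm at most $y$ is $\kappa y+O(y^{1-1/n})$. The sum therefore equals $\kappa h/H_0$ with an error $\prec y(x^{1/10}/y)^{1/n}$, where
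\[
H_0=\sum_{\N\mathfrak d\le x^{1/20}}\frac{\mu^2(\mathfrak d)}{\varphi(\mathfrak d)}\ge\sum_{\N\mathfrak a\le x^{1/20}}\frac1{\N\mathfrak a}\sim\frac{\kappa\cL}{20}.\qedhere
\]
\end{proof}

\section{Labelling of Factors}

It suffices to prove Theorem~\ref{main} along an arbitrary sequence of boxes with $x\to\infty$. All objects below may vary along this sequence. Set
\[
\tau=\tfrac9{20}-\tfrac\epsilon2,\qquad T=x^\tau,\qquad T_v=x^{\epsilon/(2n)}/\delta_v,
\]
so that $2/5<\tau<9/20$ and $\prod_vT_v^{n_v}\le T$. Define
\[
\cF=\{\psi:|\xi_v|\le T_v\text{ for all }v\},\qquad \cM=\{\N^{it}:|t|\le\cL^4\}.
\]
The measure of $\cF$ is $O(T)$, as is the size of any well spaced subset. Members of $\cF$, their quotients, and their twists by $\N^{it}$ with $t\ll\cL^3$ all have $C(\psi)\ll T$.

\smallskip\noindent\emph{Factors.}
A \emph{factor} of length $N\ge1$ is a function $\kn\mapsto b(\kn)w(\N\kn/N)\N\kn^{it}$, where $w$ is a weight, $t\ll\cL^3$, and one of the following holds:
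\begin{enumerate}
\item[(I)] $b=1$;
\item[(II)] $b=\mu$ and $N\ll x^{1/10}$;
\item[(III)] $|b|\le\tau_3$ and $N\ll x^{1/10}$.
\end{enumerate}

\noindent\emph{Products.}
A \emph{product} is a convolution of boundedly many factors, at most one of them of type (III), whose lengths satisfy $\prod N_i\asymp x$. On a subsequence, the number and types of the factors are constant and the \emph{exponents} $\alpha_i=\lim\log N_i/\cL$ exist. They have sum $1$. Put
\[
a_k=\frac9{10(k-1)},\qquad\text{so that}\quad a_6=\frac9{50},\quad a_8=\frac9{70}.
\]
Call the product \emph{critical} if the number $k$ of nonzero exponents is $6$ or $8$, and each of them satisfies $1/10<\alpha_i<a_k$.

\smallskip\noindent\emph{Regular functions.}
Let $\cI=[x/C_0,C_0x]$ with $C_0=2e^{2n}$. A function on ideals is \emph{regular} if it agrees on norms in $\cI$ with a finitely supported function $f$ satisfying
\begin{equation}\label{regular}
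\sum_\kn|f(\kn)|\ll x\cL^{O(1)},\qquad\int_{\cF\setminus\cM}|\widehat f(\psi)|\,d\psi\ll_Ax\cL^{-A}\quad\text{for every }A.
\end{equation}

\section{Large Value Estimates}

\begin{lem}\label{large}
Let $a$ be supported on norms $\asymp N$, where $1\le N\le x^{O(1)}$, and let $\cR\subset\cF$ be well spaced.
\begin{enumerate}
\item[(a)] Both $\sum_{\psi\in\cR}|\widehat a(\psi)|^2$ and $\int_\cF|\widehat a(\psi)|^2d\psi$ are $\prec(N+T)\|a\|^2$.
\item[(b)] Suppose $|\widehat a|\ge V>0$ on $\cR$, and $C(\psi/\psi')\ll Q\le T$ for $\psi,\psi'\in\cR$. If $V^2\ge x^\eta Q^{1/2}\|a\|^2$ for a fixed $\eta>0$, then $\#\cR\ll N\|a\|^2V^{-2}$.
\item[(c)] If $|\widehat a|\ge V>0$ on $\cR$ and $\|a\|^2\prec N$, then $\#\cR\prec N^2V^{-2}+TN^4V^{-6}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a nonnegative weight $w$ with $w(\N\kn/N)\ge1$ on the support of $a$. By duality,
\[
\sum_{\psi\in\cR}|\widehat a(\psi)|^2\le\|a\|^2\max_{\psi\in\cR}\sum_{\psi'\in\cR}|\Theta(\psi/\psi')|.
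\]
By the spacing and \eqref{decay}, the terms $p(\psi/\psi')$ contribute $O(N)$ to the inner sum. Hence
\begin{equation}\label{HM}
\sum_{\psi\in\cR}|\widehat a(\psi)|^2\ll\|a\|^2\Big(N+\#\cR\max_{\psi,\psi'\in\cR}|(\Theta-p)(\psi/\psi')|\Big).
\end{equation}
Part (b) follows from \eqref{PV}.

If $N>x^\eta T$, then the sum in \eqref{reflect} is empty, and \eqref{HM} gives the discrete bound in (a). For smaller $N$, multiply every ideal in the support of $a$ by a single ideal of norm $\asymp x^{2\eta}T/N$. This does not change $|\widehat a|$ or $\|a\|$, and reduces to the previous case. The integral is bounded by choosing a point of maximum modulus in each unit interval of each line.

For (c), assume $\cR$ is nonempty, so that $V\prec N$. Put $Q=V^4N^{-2}x^{-3\eta}$. If $Q<1$, the trivial bound $\#\cR\ll T$ suffices. If $Q\ge\prod T_v^{n_v}$, apply (b) with $\prod T_v^{n_v}$ in place of $Q$. Otherwise choose $1\le Q_v\le T_v$ with $\prod Q_v^{n_v}=Q$. Cover $\xi(\cF)$ by $O(T/Q)$ translates of $\{|\xi_v|\le Q_v\}$, and apply (b) in each.
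\end{proof}

\begin{lem}\label{fourth}
If $a$ is a factor of length $N\ll x$ and $\cR\subset\cF\setminus\cM$ is well spaced, then
\[
\sum_{\psi\in\cR}|\widehat a(\psi)|^4\prec N^2T.
\]
\end{lem}

\begin{proof}
If $N\le T^{1/2}$, apply Lemma~\ref{large}(a) to $a*a$. Otherwise $a$ has type (I), so $\widehat a(\psi)=\Theta(\psi\N^{it})$ with $t\ll\cL^3$. Since $\psi\notin\cM$, the polar term is negligible by \eqref{decay}. Use \eqref{reflect} with $Q=T$, and H\"older's inequality. The square of the sum in \eqref{reflect} has length at most $x^{2\eta}T$, and its coefficients have $\ell^2$ norm $\prec1$. Split it dyadically, group the characters by conductor, and apply Lemma~\ref{large}(a) modulo each divisor of $\kq$.
\end{proof}

\section{Critical Products}

For a multiset $J$ of indices, let $\alpha(J)$ and $d(J)$ denote the sums of $\alpha_i$ and $d_i$ over $J$, counted with multiplicity.

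\begin{lem}\label{orderings}
Let $\alpha_1,\dots,\alpha_k>0$ have sum $1$. Let $d_1,\dots,d_k\ge0$ have sum $D$, where $0<D\le\tau<9/20$. Suppose that every multiset $J$ with $d(J)<D/2$ satisfies
\begin{align}
\alpha(J)&\le\tau-D+2d(J),\label{A}\\
2\alpha(J)&\le\tau-D+6d(J),\label{B}
\end{align}
and that every $i$ satisfies
\begin{equation}\label{C}
2\alpha_i\le\tau-D+4d_i.
\end{equation}
Then $k\in\{6,8\}$, and $1-2\tau\le\alpha_i\le2\tau/(k-1)$ for all $i$.
\end{lem}

\begin{proof}
Each $d_i$ is positive, since otherwise many copies of $i$ would violate \eqref{A}.

\emph{Every ordering has an initial segment $J$ with $d(J)=D/2$.} Suppose some ordering does not. Then the indices split as $J,\{i\},J'$, with $d(J)<D/2$ and $d(J')<D/2$. Adding \eqref{A} for $J$ and $J'$ to half of \eqref{C} gives $1\le\frac52(\tau-D)+2D$. Thus
\begin{equation}\label{Dsmall}
D\le5\tau-2<\tfrac14.
\end{equation}
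Adding \eqref{B} for $J$ and $J'$ gives
\[
\alpha_i-3d_i\ge1-\tau-2D.
\]
If $d_i<D/4$, then \eqref{B} for $\{i,i\}$ bounds the left side by $(\tau-D)/4$, so $D\ge(4-5\tau)/7>1/4$. If $d_i\ge D/4$, then \eqref{C} bounds it by $(\tau-D)/2-D/4$, so $D\ge(4-6\tau)/5>1/4$. Both cases contradict \eqref{Dsmall}.

\emph{All the $d_i$ are equal.} Take a set $J$ with $d(J)=D/2$, and let $i\in J$ and $j\notin J$. Suppose $d_i>d_j$. List $J\setminus\{i\}$ first, then $j$, then $i$, then the remaining indices. The partial sums stay below $D/2$ up to and including $j$, and exceed $D/2$ from $i$ onward. This is impossible by the previous step. Exchanging $J$ with its complement excludes $d_i<d_j$. Hence $d_i=D/k$ for all $i$, and $k$ is even.

If $k\le4$, summing \eqref{C} gives $2\le4\tau$, which is false. So $k\ge6$. Apply \eqref{A} and \eqref{B} to $k/2-1$ copies of $i$:
\[
\frac{k-2}2\,\alpha_i\le\tau-\frac{2D}k,\qquad (k-2)\alpha_i\le\tau+(k-3)\frac{2D}k.
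\]
Adding $k-3$ times the first inequality to the second gives $\alpha_i\le2\tau/(k-1)$. Applying this bound to the other $k-1$ indices gives $\alpha_i\ge1-2\tau>1/10$. In particular $k<10$.
\end{proof}

\begin{prop}\label{critical}
Let $f$ be a product whose exponents exist. If
\[
\int_{\cF\setminus\cM}|\widehat f(\psi)|\,d\psi\ge x\cL^{-A}
\]
for some fixed $A$ throughout the sequence, then $f$ is critical.
\end{prop}

\begin{proof}
Let the factors be $f_i$, of lengths $N_i$. We have $|\widehat f_i|\ll N_i\cL^{O(1)}$, so the characters for which some $|\widehat f_i|<N_i/x$ contribute $O(T\cL^{O(1)})$. A dyadic decomposition of the rest gives numbers $V_i\ge N_i/x$ and a well spaced set $\cR\subset\cF\setminus\cM$ with
\begin{equation}\label{pigeon}
V_i\le|\widehat f_i|\le2V_i\text{ on }\cR,\qquad \#\cR\prod_iV_i\ge x\cL^{-O(1)}.
\end{equation}
Pass to a subsequence on which $\log(N_i/V_i)/\cL\to d_i\ge0$ and $\log\#\cR/\cL\to\rho$. Then $\sum d_i\le\rho\le\tau$.

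A convolution of boundedly many factors is bounded by a constant times a fixed divisor function. Its squared $\ell^2$ norm is therefore at most its length times $\cL^{O(1)}$. Apply Lemma~\ref{large}(a) and (c) to the convolution indexed by a multiset $J$, and apply Lemma~\ref{fourth} to each $f_i$. We obtain
\begin{equation}\label{rho}
\begin{gathered}
\rho\le2d(J)+\max\{0,\tau-\alpha(J)\},\qquad
\rho\le\max\{2d(J),\,\tau-2\alpha(J)+6d(J)\},\\
\rho\le\tau-2\alpha_i+4d_i.
\end{gathered}
\end{equation}
Let $D$ be the sum of the $d_i$ with $\alpha_i>0$. If $D>0$, then $D\le\rho$ and \eqref{rho} give the hypotheses of Lemma~\ref{orderings} for these indices. Since $\tau<9/20$, the product is critical.

It remains to exclude $D=0$. In that case, taking many copies of one index in \eqref{rho} gives $\rho=0$, so every $d_i$ vanishes. For a factor of type (I) the polar term is negligible on $\cR$, and \eqref{PV} gives $\alpha_i\le\tau/2$. Thus all exponents are less than $9/40$.

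Choose an index $j$ with $\alpha_j>0$ whose factor has type (I) or (II). The other exponents have sum greater than $31/40$. Adding them one at a time until their sum reaches $1/4$, we split the other indices into sets $J,J'$ with $\alpha(J),\alpha(J')\ge1/4$. Since $1/4>\tau/2$, Lemma~\ref{large}(b) applies to both convolutions with $Q=T$. The geometric mean of the two resulting bounds is
\[
\#\cR\ll\cL^{O(1)}\prod_{i\ne j}\frac{N_i}{V_i}.
\]
Lemma~\ref{saving} gives $V_j\ll N_j\exp(-c\cL^{1/4})$ for some $c>0$. Together these contradict \eqref{pigeon}.
\end{proof}

We use the proposition in the following form. Consider a sum or integral of products whose coefficients have total absolute value $\cL^{O(1)}$. \emph{If no sequence of products chosen from it has a critical subsequence, then it is regular.} Indeed, if \eqref{regular} failed, some sequence of its products would satisfy the hypothesis of Proposition~\ref{critical} along a subsequence.

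\section{Decomposition of the Primes}

Let $P$ be the indicator function of the prime ideals, and put $\Pi(\kn)=\Lambda(\kn)/\log\N\kn$, with $\Pi=0$ at the unit ideal. Choose a nonincreasing function $\Omega$, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$, such that $\omega(y)=\Omega(y)-\Omega(2y)$ is a weight. The usual construction from $e^{-1/y}$ provides one. For $Y=1,2,4,\dots$, write $f_Y(\kn)=f(\kn)\omega(\N\kn/Y)$, so that $f=\sum_Yf_Y$.

\subsection{An identity}
Let $Z$ be the largest power of $2$ not exceeding $x^{1/10}$, and let $e$ be the identity for convolution. Define
\[
S(\kn)=\Omega(\N\kn/Z),\qquad M=\mu S,\qquad U=e-S*M,\qquad W=(1-S)*S^{-1},
\]
where $S^{-1}$ is the convolution inverse and $1$ is the constant function. Both $U$ and $W$ vanish on norms at most $Z$. Consequently
\begin{equation}\label{inverse}
S^{-1}=M*\sum_{j=0}^{10}U^{*j}\qquad\text{on norms at most }Z^{11}.
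\end{equation}
Let $H$ be the logarithm of $S$ in the convolution ring, so that
\begin{equation}\label{H}
H\cdot\log\N=(S\cdot\log\N)*S^{-1}.
\end{equation}
The logarithm of the constant function $1=S*(e+W)$ is $\Pi$. Hence
\begin{equation}\label{identity}
\Pi=H+\sum_{k=1}^{10}\frac{(-1)^{k-1}}kW^{*k}\qquad\text{on norms at most }Z^{11},
\end{equation}
a range which contains $\cI$. In particular
\begin{equation}\label{short}
\Pi_Y=H_Y+W_Y\qquad\text{for }Y\le x^{9/50}.
\end{equation}

These functions decompose into factors as follows. Insert \eqref{inverse} into $W$ and into \eqref{H}, and expand the powers of $U$. Split each copy of $S$, $M$ and $1-S$ dyadically, using $S=\sum_{Y\le Z}1_Y$. In $W_Y$ and $H_Y$, only terms of total length $\asymp Y$ contribute. For $W_Y$, remove the outer cutoff $\omega(y/Y)$ by Mellin inversion on the imaginary axis. For $H_Y$ with $Y\ge x^{1/10}$, do the same with $\omega(y/Y)\cL/\log y$, and absorb the inner $(\log\N)/\cL$ into the weight of its factor. Both modified cutoffs are weights.

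After truncating the Mellin integrals at height $\cL^3$, we have the following descriptions for $Y\ll x$. The errors are smaller than any power of $x$, and the coefficients have total absolute value $\cL^{O(1)}$.
\begin{itemize}
\item $W_Y$ is a combination of convolutions with one factor of type (I) and length greater than $x^{1/10}$. All other factors have type (I) or (II) and length at most $x^{1/10}$.
\item For $Y\ge x^{1/10}$, $H_Y$ is a combination of convolutions of factors of types (I) and (II), all of length at most $x^{1/10}$.
\end{itemize}
Each convolution has boundedly many factors. So any product arising from such an $H_Y$ has an exponent in $(0,1/10]$, and is not critical.

\subsection{Products of six and eight primes}
We consider only tuples of powers of $2$ with $Y_1\cdots Y_k\in[x/C_1,C_1x]$, where $C_1=2^{10}C_0$. For $k\le10$, no others contribute to norms in $\cI$. For $k=6,8$, let $\cY_k$ be the set of these tuples with $x^{1/10}\le Y_i\le x^{a_k}$ for all $i$. Define
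\[
E_k=\sum_{\cY_k}P_{Y_1}*\cdots*P_{Y_k},\qquad E=\tfrac16E_6+\tfrac18E_8.
\]

\begin{prop}\label{first}
The function $\Pi+E$ is regular.
\end{prop}

\begin{proof}
Expand \eqref{identity} dyadically. The terms $H_Y$ with $Y\asymp x$ give no critical products. Suppose a product arising from $W_{Y_1}*\cdots*W_{Y_k}$ is critical. Its factors of length at most $x^{1/10}$ then have exponent zero, so its nonzero exponents are exactly the $k$ limits of $\log Y_i/\cL$. Therefore $k\in\{6,8\}$, and the tuple eventually lies in $\cY_k$. It follows that
\[
\Pi+\sum_{k=6,8}\frac1k\sum_{\cY_k}W_{Y_1}*\cdots*W_{Y_k}
\]
is regular. By \eqref{short}, replacing every $W_{Y_i}$ by $\Pi_{Y_i}$ adds only terms containing some $H_{Y_i}$. This preserves regularity.

Finally replace $\Pi_{Y_i}$ by $P_{Y_i}$. Every term of the difference contains some $\Pi_{Y_i}-P_{Y_i}$, which is supported on $O(Y_i^{1/2})$ ideals. Split such a term into two convolutions of $k/2$ functions each. Both have length $\gg x^{1-ka_k/2}\ge x^{0.46}>T$ and coefficients $\prec1$. One of them is supported on a proportion $\prec Y_i^{-1/2}$ of the ideals of that size. By Cauchy--Schwarz and Lemma~\ref{large}(a), the integral over $\cF$ is $\prec xY_i^{-1/4}\le x^{1-1/40}$.
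\end{proof}

\begin{prop}\label{second}
There is a regular function $F$ with $0\le E\le F$ such that, for fixed $B>0$, $y\in\cI$, $h=y\cL^{-B}$ and large $x$,
\[
\sum_{y<\N\kn\le y+h}F(\kn)\le0.0196\,\frac h\cL.
\]
\end{prop}

\begin{proof}
Let $\cY_k'$ be the set of initial $(k-2)$-tuples of members of $\cY_k$. With $\nu$ as in Lemma~\ref{sieve}, put
\[
F_k=2\sum_{\cY_k'}\Pi_{Y_1}*\cdots*\Pi_{Y_{k-2}}*\nu,\qquad F=\tfrac16F_6+\tfrac18F_8.
\]
The last two primes in $E_k$ have norms greater than $x^{1/20}$. Their product has $\nu=1$ and at most two ordered factorizations into primes. Hence $E_k\le F_k$.

For regularity, use \eqref{short} and split $\nu=\lambda^+*1$ into factors of types (III) and (I). Terms containing an $H_Y$ give no critical products. In any other term, criticality would force all factors of length $O(x^{1/10})$ to have exponent zero. There would remain one factor from each $W_{Y_i}$, and the type (I) factor from $\nu$, whose exponent would be at least $1-(k-2)a_k>1/5$. That makes $k-1$ nonzero exponents, an odd number. So no product is critical, and $F$ is regular.

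Now apply Lemma~\ref{sieve} to the variable weighted by $\nu$, and the prime ideal theorem to the other $k-2$ variables. This gives
\[
\sum_{y<\N\kn\le y+h}F_k(\kn)\le(40I_k+o(1))\frac h\cL,\qquad I_k=\int\frac{d\alpha_1\cdots d\alpha_{k-2}}{\alpha_1\cdots\alpha_{k-2}},
\]
where the integral is over $\alpha_i\le a_k$ and $\sum\alpha_i\ge1-2a_k$. This region is a simplex of volume $(ka_k-1)^{k-2}/(k-2)!$. By concavity of the logarithm, $\prod\alpha_i$ is least at a vertex, and so is at least $a_k^{k-3}/10$. Therefore
\[
I_6\le\frac{10\,(0.08)^4}{24\,(0.18)^3}<0.00293,\qquad I_8\le\frac{10\,(1/35)^6}{720\,(9/70)^5}<10^{-6},
\]
and $40(I_6/6+I_8/8)<0.01955$.
\end{proof}

\section{Primes in a Box}

Fix a nonzero smooth function $\phi\ge0$ on $K_\infty$, supported in $\{|z|<2\}$. Define $\Phi$ on $G$ by $\Phi(ge^z)=\phi((z_v/\delta_v)_v)$ for $|z_v|\le2\delta_v$, and by $\Phi=0$ elsewhere. Put
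\[
X_\Phi=\frac1\cL\int_G\Phi(g')\,\N g'\,dg'.
\]

\begin{lem}\label{compare}
Let $f\ge0$ be regular. Suppose that for each fixed $B>0$, uniformly for $y\in\cI$ and $h=y\cL^{-B}$,
\[
(c_1-o(1))\frac h\cL\le\sum_{y<\N\kn\le y+h}f(\kn)\le(c_2+o(1))\frac h\cL.
\]
Then $(c_1-o(1))X_\Phi\le\sum_\kn f(\kn)\Phi(\kn)\le(c_2+o(1))X_\Phi$.
\end{lem}

\begin{proof}
The support of $\Phi$ has norms in $[2x/C_0,C_0x/2]$, so we may alter $f$ outside $\cI$ to satisfy \eqref{regular}. The Fourier transform of $\Phi$ is bounded by $\int\Phi$. It is also $O_A(\Delta\prod_v(1+\delta_v|\xi_v|)^{-A})$ for every $A$, so characters outside $\cF$ are negligible. Fourier inversion and \eqref{regular} give
\begin{equation}\label{major}
\sum_\kn f(\kn)\Phi(\kn)=\int_G\Phi(g')\big(m(\N g')+O(x\cL^{-2})\big)\,dg',
\end{equation}
where
\[
m(y)=\frac1{2\pi}\int_{|t|\le\cL^4}\widehat f(\N^{it})y^{-it}\,dt.
\]

To estimate $m(y)$, fix a nonzero smooth function $\phi_0\ge0$ supported in $[-1,1]$, and put $\Phi_y(g')=\phi_0(\cL^B\log(\N g'/y))$. Its Fourier transform is supported on the line $\{\N^{it}\}$ and is negligible outside $\cF$. So \eqref{major} also holds with $\Phi_y$ in place of $\Phi$. Since $ym'(y)\ll x\cL^{O(1)}$, for large fixed $B$ the function $m$ varies by $O(x\cL^{-2})$ on the support of $\Phi_y$. Thus
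\[
m(y)=\frac{\sum_\kn f(\kn)\Phi_y(\kn)}{\int_G\Phi_y}+O(x\cL^{-2}).
\]
Apply the hypothesis on intervals of relative length $\cL^{-B-1}$. It shows that $m(y)$ lies between $(c_1-o(1))y/\cL$ and $(c_2+o(1))y/\cL$, uniformly for $y\in[2x/C_0,C_0x/2]$. Substitute this into \eqref{major}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the prime ideal theorem with its classical error term, $\Pi$ has sum $(1+o(1))h/\cL$ on the intervals in Lemma~\ref{compare}. By Propositions~\ref{first} and~\ref{second}, that lemma applies to $\Pi+E$ with $(c_1,c_2)=(1,1.0196)$, and to $F$ with $(c_1,c_2)=(0,0.0196)$. Since $(\Pi+E)-F\le\Pi\le\Pi+E$, we obtain
\[
(0.9804-o(1))X_\Phi\le\sum_\kn\Pi(\kn)\Phi(\kn)\le(1.0196+o(1))X_\Phi.
\]
Higher prime powers contribute $O(x^{1/2})$. This is $o(X_\Phi)$, because $X_\Phi\asymp x\Delta/\cL$. Finally, choose $\phi$ to be a sufficiently close minorant, and then a sufficiently close majorant, of the indicator function of $\{|z|\le1\}$.
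\end{proof}

\begin{proof}[Proof of Corollary~\ref{balls}]
We may assume $\theta<1$. Take $\kq=(1)$ and put $R=|z|^\theta$. Let $y_v=z_v$ if $|z_v|\ge R/4$, and $y_v=R/4$ otherwise. Then $|y-z|\le R/2$. Let $g$ be the image of $y$ in $G$, and set $\delta_v=\delta_0R/(4|y_v|)\le\delta_0$. We have
\[
(R/4)^n\le x\le|z|^n,\qquad \Delta\asymp R^n/x\ge x^{\theta-1}.
\]
Theorem~\ref{main} gives $\gg x^\theta/\cL$ prime ideals in $\cB$. Only $O(x^{1/2})$ of them have composite norm, so some $\kp\in\cB$ has prime norm. By the definition of $G$, it has a generator $\varpi=ye^u$ with $|u_v|\le\delta_v$. Then $|\varpi_v-y_v|\le2\delta_v|y_v|\le R/2$, and hence $|\varpi-z|\le R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alpoge} L.~Alp\"oge, note announcing proofs of the Riemann hypothesis and of GRH for Dirichlet $L$-functions, 20 November 2026.
\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.
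\bibitem{BHP} R.~C. Baker, G.~Harman and J.~Pintz, \emph{The exceptional set for Goldbach's problem in short intervals}, in London Math. Soc. Lecture Note Ser. 237, 1997.
\bibitem{C90} M.~D. Coleman, \emph{A zero-free region for the Hecke $L$-functions}, Mathematika 37 (1990).
\bibitem{C92} M.~D. Coleman, \emph{The distribution of points at which norm-forms are prime}, J. Number Theory 41 (1992).
\bibitem{C93} M.~D. Coleman, \emph{The Rosser--Iwaniec sieve in number fields, with an application}, Acta Arith. 65 (1993).
\bibitem{Duke} W.~Duke, \emph{Some problems in multidimensional analytic number theory}, Acta Arith. 52 (1989).
\bibitem{HKL} G.~Harman, A.~Kumchev and P.~A. Lewis, \emph{The distribution of prime ideals of imaginary quadratic fields}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{HB82} D.~R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982).
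\bibitem{HB88} D.~R. Heath-Brown, \emph{The number of primes in a short interval}, J. Reine Angew. Math. 389 (1988).
\bibitem{HBI} D.~R. Heath-Brown and H.~Iwaniec, \emph{On the difference between consecutive primes}, Invent. Math. 55 (1979).
\bibitem{Huxley} M.~N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. 15 (1972).
\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.
\bibitem{MT} K.~Matom\"aki and J.~Ter\"av\"ainen, \emph{On the M\"obius function in all short intervals}, J. Eur. Math. Soc. 25 (2023).
\bibitem{OpenAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, 30 September 2026.
\bibitem{Zaman} A.~Zaman, \emph{Explicit estimates for the zeros of Hecke $L$-functions}, J. Number Theory 162 (2016).
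\end{thebibliography}
\end{document}
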